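\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\mc}[1]{{\mathcal #1}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[Energy diffusion and superdiffusion: a short proof]{A short proof of energy diffusion and superdiffusion in the evanescent flip noise limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the harmonic chain with an exchange noise and a flip noise of intensity $\gamma$. We show by an elementary argument that the Fourier transform of the energy correlation function at wave number $\theta$ is an explicit exponential, up to an error $O(|\theta|^{1/4})$ which is uniform in time and in $\gamma$. The diffusive and the $3/4$-fractional limits of Bernardin, Gon\c{c}alves, Jara, Sasada and Simon both follow by scaling the exponent, and so does the range of intensities that they left open.
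\end{abstract}

\maketitle

\section{Introduction}

Energy is expected to spread superdiffusively in one-dimensional chains of oscillators that conserve momentum \cite{LLP,Sp}. Proofs are available for harmonic chains with a conservative noise. For the momentum exchange model, the divergence of the conductivity was shown in \cite{BBO}, and a fractional heat equation was derived in \cite{JKO} by means of the Wigner function.

This paper concerns the chain of \cite{BS}, whose deterministic part is
\[
\tfrac{d}{dt}\omega_x=\omega_{x+1}-\omega_{x-1},\qquad x\in\Z .
\]
Neighboring values are exchanged at rate $\lambda$, and each value changes sign at rate $\gamma$. The energy $\sum_x\omega_x^2$ is always conserved, whereas the volume $\sum_x\omega_x$ is conserved only if $\gamma=0$. For $\gamma=0$, Bernardin, Gon\c{c}alves and Jara \cite{BGJ} proved that the energy correlation obeys a skew $3/4$-fractional heat equation. Bernardin, Gon\c{c}alves, Jara, Sasada and Simon \cite{BGJSS} took $\gamma=cn^{-b}$, where $n$ is the space scale. Their main result is that the limit is the heat equation for $b<2/3$ and the fractional heat equation for $b>1$.

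The two regimes have separate proofs in \cite{BGJSS}. The first rests on a fluctuation-dissipation equation and a Boltzmann--Gibbs principle, which requires a resolvent estimate. The second follows \cite{BGJ}. It uses two successive Poisson equations on $\Z^2$, estimates of contour integrals, compactness, and uniqueness of weak solutions. Later work \cite{BGJ2} on a weakly harmonic chain also iterates Poisson equations. In \cite{BGJS} the crossover at $b=1$ was found for a variant with Brownian noises, using martingale problems and a corrector that solves a boundary value problem in the continuum. The authors point out that their method also completes the phase diagram of \cite{BGJSS}. For the Brownian variant they prove convergence in law of the field, which we do not address.

We give one proof for all $b\ge0$ and all $\lambda>0$. After a Fourier transform in the midpoint of the pair $(x,x+k)$, the correlations of $\omega_x\omega_{x+k}$ solve a tridiagonal system indexed by $k\ge0$. One geometric sum of the components $k\ge1$ cancels the energy current exactly. This sum is small by the Cauchy--Schwarz inequality, and we are left with a scalar linear differential equation.

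Several ingredients are borrowed. The closed system for quadratic functions, and the use of a small quadratic corrector, come from \cite{BGJ}; such correctors are an instance of the perturbed test function method (see \cite{EK}). A geometric sequence in $k$ is used in \cite[Section 4.1]{BGJSS} to invert the noise part of the generator, and an exponential profile is used in \cite{BGJS} for the continuum problem. What we add is to invert the \emph{full} generator on $\{k\ge1\}$, with its true boundary row at $k=1$, and to estimate at a fixed wave number. The first choice leaves no remainder that would call for a second corrector or a Boltzmann--Gibbs principle. The second removes the need for compactness and uniqueness. No estimate from these papers is used below.

\section{Model and notations}

For $\lambda>0$ and $\gamma\ge0$, let $\{\omega(t)\}_{t\ge0}$ be the Markov process on $\R^\Z$ whose generator acts on smooth bounded local functions by
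\[
\mc LF=\sum_{x\in\Z}\Big\{(\omega_{x+1}-\omega_{x-1})\partial_{\omega_x}F
+\lambda\big[F(\omega^{x,x+1})-F(\omega)\big]+\gamma\big[F(\omega^{x})-F(\omega)\big]\Big\}.
\]
Here $\omega^{x,x+1}$ is $\omega$ with $\omega_x$ and $\omega_{x+1}$ interchanged, and $\omega^x$ is $\omega$ with $\omega_x$ replaced by $-\omega_x$. As in \cite{BGJSS}, the process starts from the invariant measure $\mu_\beta$, under which the $\omega_x$ are independent centered Gaussian variables of variance $\beta^{-1}$. We write $\langle\cdot\rangle_\beta$ for expectation and $\langle\cdot\,;\cdot\rangle_\beta$ for covariance.

We use only stationarity, translation invariance and Dynkin's formula. The latter extends to polynomials $F$ in finitely many variables. Indeed, multiply $F$ by smooth cutoffs $\chi(\omega_x/m)$ in these variables. The resulting functions $F_m$ satisfy $F_m\to F$ and $\mc LF_m\to\mc LF$ in $L^2(\mu_\beta)$ by dominated convergence.

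The energy correlation function is
\[
S_t(x)=\tfrac{\beta^2}{2}\big\langle\omega_x^2(t)\,;\omega_0^2(0)\big\rangle_\beta .
\]
It does not depend on $\beta$, because the dynamics commutes with multiplication of $\omega$ by a constant. In the scaling limits we take $\gamma=\gamma_n=cn^{-b}$ with $c>0$ and $b\ge0$. For real $f,h$ in the Schwartz space $\mc S(\R)$, the correlation of the energy fluctuation field in the time scale $tn^a$ is
\begin{equation}\label{eq:sigma}
\begin{split}
\sigma_t^n(f,h)&=\frac1n\sum_{x,y\in\Z}f\big(\tfrac xn\big)h\big(\tfrac yn\big)\big\langle\omega_x^2(tn^a)\,;\omega_y^2(0)\big\rangle_\beta\\
&=\frac{2}{\beta^2n}\sum_{x,y\in\Z}f\big(\tfrac xn\big)h\big(\tfrac yn\big)S_{tn^a}(x-y).
\end{split}
\end{equation}

For $K\in\ell^1(\Z)$ and $f\in\mc S(\R)$ we set
\[
\widehat K(\theta)=\sum_{x\in\Z}K(x)e^{i\theta x},\qquad \mc Ff(\xi)=\int_\R f(u)e^{-i\xi u}\,du .
\]
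Square roots are principal. If $\mathbb L$ is a translation invariant generator, the kernel $P_t$ of its semigroup is defined by $e^{t\mathbb L}f(v)=\int f(u)P_t(u-v)\,du$. Thus $\mathbb L$ acts on the test function $f$, as in \cite[Section 5]{BGJSS}.

\section{Statement of the results}

Throughout this section, $f,h\in\mc S(\R)$ and $t>0$.

\begin{theorem}\label{th:diff}
If $0\le b<1$ and $a=2-b/2$, then
\[
\lim_{n\to\infty}\sigma_t^n(f,h)=\frac{1}{\beta^2\sqrt{\pi t\kappa}}\iint_{\R^2}f(u)h(v)\exp\Big(-\frac{(u-v)^2}{4t\kappa}\Big)\,du\,dv,
\]
where
\[
\kappa=\frac1{\sqrt{2\lambda c}}\quad\text{if } 0<b<1,\qquad
\kappa=\lambda+\frac{1}{c+\sqrt{c^2+2\lambda c}}\quad\text{if } b=0 .
\]
\end{theorem}

\begin{theorem}\label{th:super}
If $b\ge1$ and $a=3/2$, then
\[
\lim_{n\to\infty}\sigma_t^n(f,h)=\frac2{\beta^2}\iint_{\R^2}f(u)h(v)P_t(u-v)\,du\,dv .
\]
For $b>1$, $P_t$ is the kernel of the semigroup generated by
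\[
\mathbb L=-\frac1{\sqrt{2\lambda}}\Big((-\Delta)^{3/4}-\nabla(-\Delta)^{1/4}\Big).
\]
For $b=1$, the generator is instead the operator that multiplies $\mc Ff(\xi)$ by $-\xi^2/\sqrt{\lambda(2c+i\xi)}$.
\end{theorem}

Theorem 3.1 of \cite{BGJSS} is the case $b<2/3$ of Theorem \ref{th:diff}, with the correction below at $b=0$. Their Theorem 3.2 is the case $b>1$, $\lambda=1$ of Theorem \ref{th:super}.

\begin{remark}\label{rem:constant}
At the endpoint $b=0$, the arXiv version of \cite{BGJSS} gives $\kappa=\lambda+1/\sqrt{2\lambda c}$. This constant has to be replaced by the one above. Their own Section 4.1 gives $-\widehat\rho_1(0)=1/(\gamma_n+\sqrt{\gamma_n^2+2\lambda\gamma_n})$, in agreement with our value. Replacing this quantity by $1/\sqrt{2\lambda\gamma_n}$ is legitimate only when $\gamma_n\to0$.
\end{remark}

Both theorems follow from a single estimate, which involves no scaling. For $0<|\theta|\le\pi$, put $s=\sin(\theta/2)$ and
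\begin{equation}\label{eq:psi}
R=\sqrt{\gamma^2+2\lambda\gamma+(1+\lambda^2)s^2+i\lambda\sin\theta},\qquad
\psi_\gamma(\theta)=4s^2\Big(\lambda+\frac1{\gamma+R}\Big).
\end{equation}

\begin{theorem}\label{th:unif}
For all $\gamma\ge0$, $t\ge0$ and $0<|\theta|\le\pi$, we have $S_t\in\ell^1(\Z)$, $|\widehat S_t(\theta)|\le1$ and
\[
\big|\widehat S_t(\theta)-e^{-t\psi_\gamma(\theta)}\big|\le3\big(\lambda^{-3/4}+\lambda^{-1/4}\big)|\theta|^{1/4}.
\]
\end{theorem}

Theorem \ref{th:unif} is proved in Section \ref{sec:unif}, and Theorems \ref{th:diff} and \ref{th:super} in Section \ref{sec:scaling}. For completeness, Section \ref{sec:volume} recalls the explicit computation for the volume.

\section{A uniform estimate for the energy}\label{sec:unif}

In this section $\beta=1$, and $\gamma\ge0$ and $0<|\theta|\le\pi$ are fixed. We abbreviate
\[
\psi=\psi_\gamma(\theta),\qquad \Lambda=\lambda+\gamma,\qquad w=\lambda\cos(\theta/2)-is,
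\]
so that $R^2=\Lambda^2-w^2$. By \eqref{eq:psi}, $\re R^2\ge2\lambda s^2>0$ and $\im R^2=2\lambda s\cos(\theta/2)$. Hence $|R|^2\ge2\lambda|s|$ and $|\arg R|\le\pi/4$. The sector $\{|\arg z|\le\pi/4\}$ is stable under inversion and under addition of nonnegative numbers. Therefore
\begin{equation}\label{eq:sector}
|\gamma+R|\ge\re R\ge\sqrt{\lambda|s|},\qquad 0<|\psi|\le\sqrt2\,\re\psi .
\end{equation}

\subsection{Equations for the correlations}

Let $p_{x,k}=\omega_x\omega_{x+k}$ for $x\in\Z$ and $k\in\N_0=\{0,1,\dots\}$. The definition of $\mc L$ gives, with $k\ge2$ in the last line,
\begin{equation}\label{eq:gen}
\begin{aligned}
\mc Lp_{x,0}&=2(p_{x,1}-p_{x-1,1})+\lambda(p_{x+1,0}+p_{x-1,0}-2p_{x,0}),\\
\mc Lp_{x,1}&=p_{x+1,0}-p_{x,0}+(\lambda+1)p_{x,2}+(\lambda-1)p_{x-1,2}-(2\lambda+4\gamma)p_{x,1},\\
\mc Lp_{x,k}&=(\lambda+1)(p_{x+1,k-1}+p_{x,k+1})+(\lambda-1)(p_{x,k-1}+p_{x-1,k+1})-4\Lambda p_{x,k}.
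\end{aligned}
\end{equation}
Set
\[
C_{x,k}(t)=\tfrac12\big\langle p_{x,k}(\omega(t))\,;\omega_0^2(0)\big\rangle_1 .
\]
Then $C_{x,0}(t)=S_t(x)$ and $C_{x,k}(0)=\mathbf 1_{x=k=0}$. By stationarity and the Cauchy--Schwarz inequality, $|C_{x,k}(t)|\le1$.

Dynkin's formula gives $C(t)=C(0)+\int_0^tMC(\tau)\,d\tau$ coordinatewise, where $M$ is the matrix of coefficients in \eqref{eq:gen}. This matrix has finite range and bounded entries, so it is bounded on $\ell^\infty(\Z\times\N_0)$ and on $\ell^1(\Z\times\N_0)$. Iterating the integral equation in $\ell^\infty$ gives $C(t)=e^{tM}C(0)$. Since $C(0)\in\ell^1$, the curve $t\mapsto C(t)$ is smooth in $\ell^1$. This justifies all the termwise differentiations below.

We take the Fourier transform with respect to the midpoint $x+k/2$:
\[
u_k(t)=\sum_{x\in\Z}e^{i\theta(x+k/2)}C_{x,k}(t),\qquad u_0(t)=\widehat S_t(\theta),\qquad u_k(0)=\mathbf 1_{k=0}.
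\]
Moving the midpoint by $\pm\frac12$ produces a factor $e^{\mp i\theta/2}$, and $(\lambda+1)e^{-i\theta/2}+(\lambda-1)e^{i\theta/2}=2w$. Thus \eqref{eq:gen} becomes
\begin{equation}\label{eq:system}
\begin{aligned}
u_0'&=-4\lambda s^2u_0-4is\,u_1,\\
u_1'&=-2is\,u_0-(2\lambda+4\gamma)u_1+2w\,u_2,\\
u_k'&=2w\,u_{k-1}-4\Lambda u_k+2w\,u_{k+1},\qquad k\ge2 .
\end{aligned}
\end{equation}

\begin{lemma}[A priori bound]\label{lem:apriori}
For all $t\ge0$,
\[
N(t):=\tfrac12|u_0(t)|^2+\sum_{k\ge1}|u_k(t)|^2\le\tfrac12 .
\]
\end{lemma}

\begin{proof}
We have $\frac12N'=\re\big(\frac12\bar u_0u_0'+\sum_{k\ge1}\bar u_ku_k'\big)$. The terms of \eqref{eq:system} that carry the factor $is$ contribute $-2is\sum_{k\ge0}(\bar u_ku_{k+1}+\bar u_{k+1}u_k)$, which is purely imaginary. The other terms give
\[
\begin{split}
\tfrac12N'={}&-2\lambda s^2|u_0|^2-4\gamma\sum_{k\ge1}|u_k|^2\\
&-2\lambda\sum_{k\ge1}\Big(|u_k|^2+|u_{k+1}|^2-2\cos(\theta/2)\re(\bar u_ku_{k+1})\Big)\le0 .
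\end{split}
\]
Since $N(0)=\frac12$, the lemma follows.
\end{proof}

\subsection{The fluctuation-dissipation equation}

The term $-4is\,u_1$ in \eqref{eq:system} is the contribution of the Hamiltonian current. We write it as a multiple of $u_0$ plus the time derivative of a small quantity. Let
\[
r=\frac{w}{\Lambda+R},\qquad v(t)=\frac{2is}{\gamma+R}\sum_{k\ge1}r^{k-1}u_k(t).
\]

\begin{lemma}\label{lem:corr}
We have $|r|<1$, $v(0)=0$ and, for all $t\ge0$,
\begin{align}
|v(t)|&\le\varepsilon:=\big(\lambda^{-3/4}+\lambda^{-1/4}\big)|\theta|^{1/4},\label{eq:small}\\
(u_0-v)'&=-\psi\,u_0 .\label{eq:FD}
\end{align}
\end{lemma}

\begin{proof}
Since $|w|^2=|\Lambda^2-R^2|\le\Lambda^2+|R|^2$, we have
\[
1-|r|^2=\frac{|\Lambda+R|^2-|w|^2}{|\Lambda+R|^2}\ge\frac{2\Lambda\re R}{|\Lambda+R|^2}>0 .
\]
By the Cauchy--Schwarz inequality, Lemma \ref{lem:apriori} and \eqref{eq:sector},
\[
|v|^2\le\frac{2s^2}{|\gamma+R|^2(1-|r|^2)}
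\le\frac{s^2}{\Lambda\re R}\,\Big|1+\frac{\lambda}{\gamma+R}\Big|^2
\le\frac{|s|^{1/2}}{\lambda^{3/2}}\big(\sqrt{|s|}+\sqrt\lambda\big)^2 .
\]
As $|s|\le\min(1,|\theta|)$, this proves \eqref{eq:small}.

From $w^2=(\Lambda-R)(\Lambda+R)$ we get $wr=\Lambda-R$, and then $w-2\Lambda r+wr^2=0$. Now expand $\sum_{k\ge1}r^{k-1}u_k'$ using \eqref{eq:system}. For $k\ge2$, the coefficient of $u_k$ is $2r^{k-2}(w-2\Lambda r+wr^2)=0$. The coefficient of $u_1$ is $2wr-2\lambda-4\gamma=-2(\gamma+R)$, and that of $u_0$ is $-2is$. Hence
\[
v'=\frac{4s^2}{\gamma+R}\,u_0-4is\,u_1 .
\]
Subtracting this from the first line of \eqref{eq:system} gives \eqref{eq:FD}.
\end{proof}

\subsection{Proof of Theorem \ref{th:unif}}

We have seen that $S_t\in\ell^1(\Z)$, and $|u_0|\le1$ by Lemma \ref{lem:apriori}. Write \eqref{eq:FD} as $(u_0-v)'=-\psi(u_0-v)-\psi v$, with initial value $1$. Solving this equation gives
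\[
u_0(t)-e^{-t\psi}=v(t)-\psi\int_0^te^{-(t-\tau)\psi}v(\tau)\,d\tau .
\]
By \eqref{eq:small} and \eqref{eq:sector}, the right-hand side has modulus at most $\varepsilon(1+|\psi|/\re\psi)\le3\varepsilon$. \qed

\section{Diffusive and superdiffusive domains for the energy}\label{sec:scaling}

We prove Theorems \ref{th:diff} and \ref{th:super} together. Let $d=\min(b,1)$, so that $a=2-d/2$ in both. Fix $\xi\ne0$, and let $R_n$ be the value of $R$ at $\gamma=\gamma_n$ and $\theta=\xi/n$. By \eqref{eq:psi},
\begin{gather*}
n^a\psi_{\gamma_n}(\xi/n)=4n^2\sin^2\big(\tfrac{\xi}{2n}\big)\Big(\frac{\lambda}{n^{d/2}}+\frac{1}{n^{d/2}(\gamma_n+R_n)}\Big),\\
R_n^2=\gamma_n^2+2\lambda\gamma_n+i\lambda\xi/n+O(n^{-2}).
\end{gather*}
If $b=0$, then $\gamma_n=c$ and $R_n\to\sqrt{c^2+2\lambda c}$. If $b>0$, then $n^{d/2}\gamma_n\to0$ and
\[
n^dR_n^2\longrightarrow\lambda\big(2c\,\mathbf 1_{b\le1}+i\xi\,\mathbf 1_{b\ge1}\big).
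\]
This limit is nonzero and lies in the closed right half-plane, where the square root is continuous. Consequently
\begin{equation}\label{eq:Psi}
n^a\psi_{\gamma_n}(\xi/n)\longrightarrow\Psi(\xi):=
\begin{cases}
\kappa\xi^2,&0\le b<1,\\[2pt]
\xi^2/\sqrt{\lambda(2c+i\xi)},&b=1,\\[2pt]
\xi^2/\sqrt{i\lambda\xi}=\big(|\xi|^{3/2}-i\xi|\xi|^{1/2}\big)/\sqrt{2\lambda},&b>1 .
\end{cases}
\end{equation}

The error in Theorem \ref{th:unif} is $O(|\xi/n|^{1/4})$, uniformly in time and in $\gamma$. Therefore $\widehat S_{tn^a}(\xi/n)\to e^{-t\Psi(\xi)}$. Lemma \ref{lem:fourier}, applied to \eqref{eq:sigma} with $m_n=0$, gives
\[
\lim_{n\to\infty}\sigma_t^n(f,h)=\frac2{\beta^2}\cdot\frac1{2\pi}\int_\R\mc Ff(\xi)\,\overline{\mc Fh(\xi)}\,e^{-t\Psi(\xi)}\,d\xi
=\frac2{\beta^2}\int_\R h(v)\,e^{t\mathbb L}f(v)\,dv,
\]
where $\mathbb L$ is the operator that multiplies $\mc Ff$ by $-\Psi$. In all three cases $e^{-t\Psi}$ is integrable, so $e^{t\mathbb L}$ has the kernel $P_t(z)=\frac1{2\pi}\int e^{-i\xi z-t\Psi(\xi)}d\xi$.

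For $b<1$ we have $\mathbb L=\kappa\Delta$ and $P_t(z)=(4\pi\kappa t)^{-1/2}e^{-z^2/4\kappa t}$, which proves Theorem \ref{th:diff}. For $b\ge1$, $\mathbb L$ is the generator in Theorem \ref{th:super}, since $\nabla$ and $-\Delta$ multiply $\mc Ff$ by $i\xi$ and $\xi^2$. \qed

\begin{remark}
The same argument covers the other time scales. If $a<2-d/2$, then $\widehat S_{tn^a}(\xi/n)\to1$ and $\sigma_t^n(f,h)\to2\beta^{-2}\int fh$. If $a>2-d/2$, both limits are $0$, because $\re\Psi(\xi)>0$. The proof for $b>1$ also allows $c=0$, which gives the main theorem of \cite{BGJ}.
\end{remark}

\section{Volume fluctuations}\label{sec:volume}

The volume needs no corrector, and the computation that follows is the one of \cite[Section 6]{BGJSS}. The volume travels with velocity $-2$. We therefore put $m_n=2tn^a$ if $a>1$ and $m_n=0$ if $0<a\le1$, and we define
\[
\eta_t^n(f,h)=\frac1n\sum_{x,y\in\Z}f\big(\tfrac{x+m_n}n\big)h\big(\tfrac yn\big)\big\langle\omega_x(tn^a)\,\omega_y(0)\big\rangle_\beta .
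\]
Let $V_t(x)=\beta\langle\omega_x(t)\omega_0(0)\rangle_\beta$. We have
\[
\mc L\omega_x=(\lambda+1)\omega_{x+1}+(\lambda-1)\omega_{x-1}-2(\lambda+\gamma)\omega_x .
\]
As in Section \ref{sec:unif}, it follows that $V_t\in\ell^1(\Z)$ and
\[
\widehat V_t(\theta)=\exp\big\{-t\big(2i\sin\theta+4\lambda\sin^2(\theta/2)+2\gamma\big)\big\}.
\]
Fix $t>0$ and $\xi\ne0$. If $a>\min(b,2)$, then $|\widehat V_{tn^a}(\xi/n)|\to0$, so $\eta_t^n(f,h)\to0$ by Lemma \ref{lem:fourier}, whatever the shift. If $a\le\min(b,2)$, then
\[
e^{i\xi m_n/n}\,\widehat V_{tn^a}(\xi/n)\longrightarrow\exp\big\{-t\big(2i\xi\,\mathbf 1_{a=1}+\lambda\xi^2\,\mathbf 1_{a=2}+2c\,\mathbf 1_{a=b}\big)\big\},
\]
and the same lemma gives
\[
\lim_{n\to\infty}\eta_t^n(f,h)=\frac1\beta\int_\R h(v)\,e^{t\mathbb G}f(v)\,dv,\qquad
\mathbb G=-2\,\mathbf 1_{a=1}\nabla+\lambda\,\mathbf 1_{a=2}\Delta-2c\,\mathbf 1_{a=b}\,\mathrm{Id}.
\]
These are the transport, heat and relaxation regimes of \cite[Theorem 3.3]{BGJSS}, written here with the generator acting on $f$ and with initial value $\beta^{-1}\int fh$.

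\appendix

\section{Fourier analysis}

\begin{lemma}\label{lem:fourier}
Let $m_n\in\R$, and let $K_n\in\ell^1(\Z)$ satisfy $|\widehat K_n|\le1$. Suppose that $e^{i\xi m_n/n}\widehat K_n(\xi/n)\to\Phi(\xi)$ for every $\xi\ne0$. Then, for real $f,h\in\mc S(\R)$,
\[
\frac1n\sum_{x,y\in\Z}f\big(\tfrac{x+m_n}n\big)h\big(\tfrac yn\big)K_n(x-y)\longrightarrow\frac1{2\pi}\int_\R\mc Ff(\xi)\,\overline{\mc Fh(\xi)}\,\Phi(\xi)\,d\xi .
\]
\end{lemma}

\begin{proof}
Let $f_n(\xi)=\frac1n\sum_xf\big(\frac{x+m_n}n\big)e^{-i\xi(x+m_n)/n}$, and define $h_n$ from $h$ in the same way, without the shift. By Fourier inversion for $K_n$, the left-hand side equals
\[
\frac1{2\pi}\int_{-\pi n}^{\pi n}f_n(\xi)\,\overline{h_n(\xi)}\,e^{i\xi m_n/n}\widehat K_n(\xi/n)\,d\xi .
\]
The Riemann sums $f_n(\xi)$ converge to $\mc Ff(\xi)$, and they are bounded by $\|f\|_{L^1}+\|f'\|_{L^1}$. For $|\xi|\le\pi n$, a summation by parts gives
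\[
\tfrac2\pi|\xi|\,|f_n(\xi)|\le n\big|1-e^{-i\xi/n}\big|\,|f_n(\xi)|\le\|f'\|_{L^1}.
\]
The same facts hold for $h_n$. The integrand is thus bounded by a constant times $(1+\xi^2)^{-1}$, and dominated convergence applies.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BBO} G. Basile, C. Bernardin and S. Olla, \emph{Thermal conductivity for a momentum conservative model}, Comm. Math. Phys. \textbf{287} (2009), 67--98.

\bibitem{BGJ} C. Bernardin, P. Gon\c{c}alves and M. Jara, \emph{$3/4$-fractional superdiffusion in a system of harmonic oscillators perturbed by a conservative noise}, Arch. Ration. Mech. Anal. \textbf{220} (2016), 505--542; arXiv:1402.1562.

\bibitem{BGJ2} C. Bernardin, P. Gon\c{c}alves and M. Jara, \emph{Weakly harmonic oscillators perturbed by a conservative noise}, Ann. Appl. Probab. \textbf{28} (2018), 1315--1355; arXiv:1611.02849.

\bibitem{BGJSS} C. Bernardin, P. Gon\c{c}alves, M. Jara, M. Sasada and M. Simon, \emph{From normal diffusion to superdiffusion of energy in the evanescent flip noise limit}, J. Stat. Phys. \textbf{159} (2015), 1327--1368. Section and theorem numbers refer to arXiv:1409.6437.

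\bibitem{BGJS} C. Bernardin, P. Gon\c{c}alves, M. Jara and M. Simon, \emph{Interpolation process between standard diffusion and fractional diffusion}, Ann. Inst. Henri Poincar\'e Probab. Stat. \textbf{54} (2018), 1731--1757; arXiv:1607.07238.

\bibitem{BS} C. Bernardin and G. Stoltz, \emph{Anomalous diffusion for a class of systems with two conserved quantities}, Nonlinearity \textbf{25} (2012), 1099--1129.

\bibitem{EK} S. N. Ethier and T. G. Kurtz, \emph{Markov Processes: Characterization and Convergence}, Wiley, New York, 1986.

\bibitem{JKO} M. Jara, T. Komorowski and S. Olla, \emph{Superdiffusion of energy in a chain of harmonic oscillators with noise}, Comm. Math. Phys. \textbf{339} (2015), 407--453; arXiv:1402.2988.

\bibitem{LLP} S. Lepri, R. Livi and A. Politi, \emph{Thermal conduction in classical low-dimensional lattices}, Phys. Rep. \textbf{377} (2003), 1--80.

\bibitem{Sp} H. Spohn, \emph{Nonlinear fluctuating hydrodynamics for anharmonic chains}, J. Stat. Phys. \textbf{154} (2014), 1191--1227.

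\end{thebibliography}

\end{document}
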